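# Real eigenvalues of elliptic Ginibre matrices: annihilating Brownian motions and uniform expansions to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every matrix size $N$, the rescaled real eigenvalues of the real elliptic Ginibre ensemble have exactly the law of annihilating Brownian motions started from the GOE. From the resulting heat flow we derive complete asymptotic expansions of the bulk density, of all edge correlation functions, and of the law of the edge process in total variation. The expansions hold for both parities of $N$ and uniformly in $\tau\in[0,1]$. Their leading terms alone contain all the finite size corrections to the one-point function found by Byun and Lee.

## 1. Introduction

Let $\Xi$ be an $N\times N$ matrix of independent standard real Gaussians, and let $S_\pm=(\Xi\pm\Xi^T)/2$. The real elliptic Ginibre matrix is
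$$X=N^{-1/2}\big(\sqrt{1+\tau}\,S_++\sqrt{1-\tau}\,S_-\big).$$
Let $\mathbf R_N$ be the one-point function of its real eigenvalues.

### 1.1 Previous results

The leading asymptotics of $\mathbf R_N$ in the various regimes are found in [FN, Ef, BKLL, AP]. For even $N$, Byun and Lee [BL] obtained the following refinements. The last two rows refer to the rescaled density.

| Location | Regime | Terms obtained | Error |
|---|---|---|---|
| bulk | $\tau<1$ fixed | $N^{1/2}$ | $O(e^{-\epsilon N})$ |
| bulk | $\tau=1-\alpha^2/N$ | $N,\ 1$ | $O(N^{-1})$ |
| edge | $\tau<1$ fixed | $1,\ N^{-1/2}$ | $O(N^{-1})$ |
| edge | $\tau=1-\alpha^2/N^{1/3}$ | $1,\ N^{-1/3}$ | $O(N^{-2/3+\epsilon})$ |

They remark that their method could give further terms in these four regimes. To my knowledge, these remain the best bulk and edge results for $0<\tau<1$. The region outside the support is treated in [BLO].

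More is known for the GOE ($\tau=1$). Bulk corrections are in [FFG]. Johnstone and Ma [JM] obtained the edge rate $N^{-2/3}$ by replacing $N$ with $N-\frac12$. Edge density expansions in powers of $(N-\frac12)^{-2/3}$ are in [B1, FRS]. For GOE gap probabilities, Bornemann [B2] derives such expansions under additional hypotheses. Liu, Mao and Zhang [LMZ] prove them to all orders for unitary ensembles.

A link with annihilating Brownian motions is known for the $N=\infty$ bulk and edge limits of the real Ginibre ensemble [TZ, GPTZ].

### 1.2 New results

Throughout,
$$t=\frac{1-\tau}{1+\tau},\qquad \mu=2N-1,\qquad M_t=\frac{\sqrt{2N}}{1+\tau}X=\sqrt{1+t}\,\big(S_++\sqrt t\,S_-\big).$$
*Annihilating Brownian motions* are independent standard Brownian motions in which any two particles disappear when they meet.

**Theorem 1 (exact identity).** For all $N\ge1$ and $t\ge0$, the set of real eigenvalues of $M_t$ has the law of the set of surviving particles at time $t$ of annihilating Brownian motions started from the eigenvalues of the GOE matrix $M_0$.

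This is an identity of laws at each fixed $t$. It implies, for instance, that the number of real eigenvalues is stochastically increasing in $\tau$ for every $N$.

**The bulk.** Let $\varrho$ be the one-point function of the real eigenvalues of $M_t/\sqrt\mu$. Put
$$b=\mu t,\qquad \kappa=\sqrt{1-y^2},\qquad \theta=\tfrac\mu2(\arcsin y+y\kappa)-\tfrac\pi2(N-1).$$

**Theorem 2 (bulk).** There are polynomials $\mathcal A_j$ (real) and $\mathcal B_j$ (complex) in $b,y,\kappa^{-1}$ with the following property. For each $\delta>0$ and $m\ge1$ there is $c>0$ such that, as $N\to\infty$,
$$\varrho(y)=\mu\,\frac{\operatorname{erf}(\kappa\sqrt b)}{2\sqrt{\pi b}}+\frac{e^{-b\kappa^2}}{\pi}\sum_{j=1}^{m-1}\frac{\mathcal A_j+\operatorname{Re}(\mathcal B_je^{2i\theta})}{\mu^j}+O(\mu^{-m}e^{-cb}),$$
uniformly for $\tau\in[0,1]$ and $|y|\le1-\delta$. At $b=0$ the first term means $\mu\kappa/\pi$. The first coefficients are
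$$\mathcal A_1=\frac{4+3y^2}{8\kappa^5}+\frac{b(2+3y^2)}{12\kappa^3}+\frac{b^2(1-3y^2)}{6\kappa},\qquad \mathcal B_1=\frac1{4\kappa^5}.$$

In the original variables, the case $m=1$ reads
$$\mathbf R_N(x)=\sqrt{\frac N{2\pi(1-\tau^2)}}\ \operatorname{erf}\sqrt{\frac{1-\tau}{1+\tau}\Big(2N-1-\frac{2Nx^2}{(1+\tau)^2}\Big)}+O\big(N^{-1}e^{-cN(1-\tau)}\big).$$
This gives both parts of [BL, Theorem 1.1], the second by Taylor expansion. It also covers odd $N$ and every intermediate regime.

**The edge.** For functions $f,g$, put $G(x)=\int_x^\infty g$ and
$$J[f,g](x,y)=\frac12\int_x^yf+\frac12\int_0^\infty\big[G(x+z)f(y+z)-f(x+z)G(y+z)\big]dz. \tag{1.1}$$
With $J=J[f,g]$, define
$$\rho_k[f,g](x_1,\dots,x_k)=\operatorname{Pf}\left[\begin{pmatrix}J-\frac12\operatorname{sgn}(y-x)&\partial_yJ\\ \partial_xJ&\partial_x\partial_yJ\end{pmatrix}_{(x,y)=(x_i,x_j)}\right]_{i,j=1}^k. \tag{1.2}$$
An integration by parts gives
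$$\partial_yJ=\frac12\int_0^\infty\big[f(x+z)g(y+z)+g(x+z)f(y+z)\big]dz+\frac12\big(1-G(x)\big)f(y). \tag{1.3}$$
In particular $\rho_1[f,g](x)=\int_x^\infty fg+\frac12f(x)(1-G(x))$.

The edge parameters are
$$h=(4\mu)^{-2/3},\qquad\gamma=h^{1/4},\qquad a=t/\gamma^2,\qquad\lambda=\max(1,\sqrt a).$$
The *edge process* consists of the points $\xi=(u-\sqrt\mu)/\gamma$, where $u$ runs over the real eigenvalues of $M_t$. Its natural length scale is $\lambda$. Let $\rho_k^N$ be its $k$-point correlation function, and let
$$A_a(\xi)=e^{a^3/12+a\xi/2}\operatorname{Ai}(\xi+a^2/4).$$

Define polynomials $q_j(w)$ by
$$q_0=1,\qquad q_j'=-(\partial_w+w^2)^2q_{j-1},\quad q_j(0)=0\quad(j\ge1).$$
With the formal series $q=\sum h^jq_j$, define polynomials $r_j$ by
$$r=\sum h^jr_j=\frac{q+2h(q'+w^2q)}{1+2hq'(0)}.$$
Thus $r_0=1$, $q_1=-w^5/5-w^2$ and $r_1=-w^5/5+w^2$. Let $\rho_{k,j}$ be the coefficient of $h^j$ in $\rho_k[\,q(-\partial)A_a,\ r(-\partial)A_a\,]$. It depends on $N$ and $\tau$ only through $a$.

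**Theorem 3 (edge).** Fix $L>0$ and $m\ge1$. There is $C$ such that the following hold for all large $N$ and all $\tau\in[0,1]$.

1. For all $k\ge1$ and distinct $\xi_i\ge-L\lambda$,
$$\Big|\rho_k^N-\sum_{j<m}h^j\rho_{k,j}\Big|\le C^kk^{k/2}\,h^m\prod_{i=1}^k\lambda^{-1}e^{-\xi_i/\lambda}.$$
2. The law of the edge process on $[-L\lambda,\infty)$ is within $Ch^m$ of $\sum_{j<m}h^j\mathbb Q_j$ in total variation. The $\mathbb Q_j$ are signed measures depending only on $a$ and $L$, with norms bounded uniformly in $a$. The measure $\mathbb Q_0$ is the law of the Pfaffian process with correlation functions $\rho_k[A_a,A_a]$.
3. For $m=1$, the factor $h$ in both error bounds can be replaced by
$$\varepsilon=h/\lambda^2\asymp\frac1{N^{2/3}+N(1-\tau)}.$$
This order is exact: $\sup_{\xi\ge0}\lambda|\rho^N_1-\rho_{1,0}|\asymp\varepsilon$, uniformly in $\tau$.

Part 2 gives a complete expansion of the law of the largest, or $k$-th largest, real eigenvalue. At $\tau=1$ it proves unconditionally that the GOE expansions in powers of $h$ exist. It does not address the finer form of their coefficients conjectured in [B2].

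Writing $A=A_a$, the first density correction is
$$\rho_{1,1}=-\tfrac3{10}AA^{(4)}+\tfrac25A'A'''-\tfrac15A''^2+\tfrac12AA'+\big(\tfrac1{10}A^{(5)}-\tfrac12A''\big)\Big(1-\int_\xi^\infty A\Big). \tag{1.4}$$
This follows from (1.3), because $AA^{(5)}=(AA^{(4)}-A'A'''+\frac12A''^2)'$.

By part 3, both edge corrections of [BL] are contained in the leading term $\rho_{1,0}$. Their $N^{-1/3}$ term comes from the change of variables, and their $N^{-1/2}$ term from the change of variables together with the expansion of $A_a$ for large $a$. The $\epsilon$ in their error $O(N^{-2/3+\epsilon})$ can be removed.

**Notation.** Let $p_t$ be the centred Gaussian density of variance $t$, let $P_t$ be convolution with $p_t$, and let $T=1+t$. Let $\varphi_j(u)=(2^jj!\sqrt\pi)^{-1/2}H_j(u)e^{-u^2/2}$ be the Hermite functions. We use their ladder relations and the classical bound $|\varphi_j|\le1$. The constants $c,C>0$ may change from line to line, but never depend on $N$ or $\tau$.

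## 2. Proof of Theorem 1

Let $t>0$. We compute $\mathbb E\prod v(u)$ for both point processes, the product being over all points $u$.

**The eigenvalues.** The density of $M_t$ is proportional to $\exp(-(\operatorname{Tr}MM^T-\tau\operatorname{Tr}M^2)/4t)$. This is a real Ginibre density multiplied by a function of the eigenvalues. So the joint eigenvalue density has the real Ginibre form, with weight $e^{-z^2/2T}$ for each eigenvalue and an extra factor $\operatorname{erfc}(y/\sqrt t)$ for each pair $x\pm iy$ ([LS], [FN, §2]).

We use Sinclair's Pfaffian formula for densities of this form ([Si] for both parities; see also [FN, §§3–4]). Let $\phi_0,\dots,\phi_{N-1}$ be a basis of $e^{-z^2/2T}\cdot\{\text{polynomials of degree}<N\}$. With $z=x+iy$ in the second line, set
$$\Omega^{\mathbb R}_{jk}[v]=\iint\operatorname{sgn}(y-x)\,v(x)v(y)\,\phi_j(x)\phi_k(y)\,dx\,dy,$$
$$\Omega^{\mathbb C}_{jk}=2i\iint_{y>0}\operatorname{erfc}(y/\sqrt t)\,\big[\phi_j(z)\phi_k(\bar z)-\phi_k(z)\phi_j(\bar z)\big]\,dx\,dy.$$
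Then, for bounded measurable $v$,
$$\mathbb E\prod v(u)=\text{const}\cdot\operatorname{Pf}\big(\Omega^{\mathbb R}[v]+\Omega^{\mathbb C}\big).$$
For odd $N$ the matrix is bordered antisymmetrically by the last column $(\int v\phi_j)_j$. Equivalently, we adjoin a point mass at $+\infty$ to the basis, set $v(+\infty)=1$, and extend $\Omega^{\mathbb C}$ by zeros. We keep this convention below.

Take $\phi_j=P_t\varphi_j$ for $j<N$. These form a basis, since $\varphi_0,\dots,\varphi_{N-1}$ span the same space as $p_1,p_1',\dots,p_1^{(N-1)}$. Let $\Omega$ be the matrix $\Omega^{\mathbb R}[1]$ at $t=0$.

**Lemma 4.** $\Omega^{\mathbb R}[1]+\Omega^{\mathbb C}=\Omega$ for every $t>0$.

*Proof.* The border is unchanged because $P_t$ preserves integrals. For the other entries, by differentiation in $s$ and $s'$, it suffices to replace $\varphi_j,\varphi_k$ by $p_1(\cdot-s),p_1(\cdot-s')$.

Put $d=s'-s$ and $\Phi(z)=\operatorname{erf}(z/(2\sqrt T))$. The entry of $\Omega$ is then $\operatorname{erf}(d/2)$, and that of $\Omega^{\mathbb R}[1]$ is $\Phi(d)$. We have $\int p_T(z-s)p_T(\bar z-s')\,dx=p_{2T}(d+2iy)$ and $\Phi'=2p_{2T}$. So the entry of $\Omega^{\mathbb C}$ is
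$$\frac12\int_0^\infty\operatorname{erfc}\Big(\frac y{\sqrt t}\Big)\,\partial_y\big[\Phi(d+2iy)+\Phi(d-2iy)\big]dy=-\Phi(d)+\int_{\mathbb R}\frac{e^{-y^2/t}}{\sqrt{\pi t}}\,\Phi(d+2iy)\,dy.$$
All integrals converge because $t<T$. The last one vanishes at $d=0$, and its $d$-derivative is a Gaussian integral equal to $e^{-d^2/4}/\sqrt\pi$. Hence it equals $\operatorname{erf}(d/2)$. ∎

Normalising at $v=1$, we obtain
$$\mathbb E\prod v(u)=\frac{\operatorname{Pf}\big(\Omega+\Omega^{\mathbb R}[v]-\Omega^{\mathbb R}[1]\big)}{\operatorname{Pf}\Omega}. \tag{2.1}$$
This also holds at $t=0$, by de Bruijn's formula below.

**The particles.** We use the heat equation argument of [TZ]. For bounded continuous $v$, let
$$K_t(x,y)=\operatorname{sgn}(y-x)+P_t^{\otimes2}\big[\operatorname{sgn}(y-x)(v(x)v(y)-1)\big].$$
For $x_1<\dots<x_n$, put $U_t(x)=\operatorname{Pf}[K_t(x_i,x_j)]$, bordered by $(P_tv(x_i))_i$ if $n$ is odd. Put $U_t(\emptyset)=1$. This bounded function has three properties.

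- It solves the heat equation in the ordered chamber, since each term of the Pfaffian is a product of solutions in disjoint sets of variables.
- As $t\to0$, it tends to $\prod v(x_i)$ locally uniformly in the chamber.
- For $t>0$, as $x_{i+1}-x_i\to0$ it tends to $U_t$ of the configuration with these two points removed. Indeed, $K_t(x_i,x_{i+1})\to1$ by antisymmetry, and the remaining entries of rows $i$ and $i+1$ become equal.

By Itô's formula, $U_{t-s}$ evaluated at the particle configuration at time $s$ is a bounded martingale. Thus $U_t(x)=\mathbb E\prod v(u)$ for particles started from $x$.

The ordered eigenvalues of $M_0$ have density proportional to $\det[\varphi_j(x_i)]$. For an antisymmetric kernel $K$, de Bruijn's formula [dB] states that
$$\int_{x_1<\dots<x_N}\det[\varphi_j(x_i)]\operatorname{Pf}[K(x_i,x_j)]\,dx=\operatorname{Pf}\Big[\iint K(x,y)\varphi_j(x)\varphi_k(y)\,dx\,dy\Big].$$
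For odd $N$, a border $(\ell(x_i))_i$ on the left becomes $(\int\ell\varphi_j)_j$ on the right. Both cases follow by symmetrising the integral and expanding the Pfaffian.

For $K=K_t$, the symmetry of $P_t$ shows that the right side is the numerator of (2.1). The two processes therefore have the same generating functional, and hence the same law. ∎

## 3. The correlation functions

From now on $N\ge2$ and $0\le t\le1$. The generating function of the Hermite polynomials gives
$$P_t\varphi_j(u)=T^{-1/2}\tau^{j/2}e^{tv^2/2}\varphi_j(v),\qquad v=u/\sqrt{1-t^2}\quad(t<1), \tag{3.1}$$
$$P_1\varphi_j(u)=(2^{j+1}j!\sqrt\pi)^{-1/2}\,u^je^{-u^2/4}. \tag{3.2}$$
Write $\varphi=\varphi_{N-1}$, so that $\varphi''=(u^2-\mu)\varphi$. Define
$$c_N=\Big(\frac{2\Gamma(\frac{N+1}2)}{\Gamma(\frac N2)}\Big)^{1/2},\qquad f_t=c_NP_t\varphi,\qquad g_t=c_N^{-1}P_t(u\varphi)=c_N^{-2}(u+t\partial_u)f_t.$$
By (3.2) and the duplication formula, the restriction of $f_1$ to $(0,\infty)$ is the density of $\sqrt2$ times a chi variable with $N$ degrees of freedom. Its mean is $c_N^2$. Consequently
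$$\int_0^\infty f_1=\int_0^\infty g_1=1. \tag{3.3}$$
By parity and conservation of integrals, $\int_{\mathbb R}f_0=2$ for odd $N$, and $\int_{\mathbb R}g_0=2$ for even $N$.

**Proposition 5.** The real eigenvalues of $M_t$ have correlation functions $\rho_k[f_t,g_t]$.

At $t=0$ this is a version of the classical GOE kernel; compare [TW]. The proof uses spin variables as in [TZ].

*Proof. Step 1: a Pfaffian formula.* Let $x_1<\dots<x_{2k}$, $v(u)=\prod_i\operatorname{sgn}(u-x_i)$ and $\Sigma=[\operatorname{sgn}(x_j-x_i)]$. Recall the identities $\operatorname{Pf}[\operatorname{sgn}(z_j-z_i)]=\prod_{i<j}\operatorname{sgn}(z_j-z_i)$ and
$$\operatorname{Pf}\begin{pmatrix}\Sigma&B\\-B^T&D\end{pmatrix}=\operatorname{Pf}\Sigma\,\operatorname{Pf}(D+B^T\Sigma^{-1}B)=\operatorname{Pf}D\,\operatorname{Pf}(\Sigma+BD^{-1}B^T).$$
Applied to the points $(x_1,\dots,x_{2k},u,u')$, they give
$$\operatorname{sgn}(u'-u)\,(v(u)v(u')-1)=\sum_{i,j}\operatorname{sgn}(u-x_i)\,(\Sigma^{-1})_{ij}\operatorname{sgn}(u'-x_j).$$
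So the matrix in (2.1) is $\Omega+B^T\Sigma^{-1}B$, where $B_{ij}=s_j(x_i)$ and $s_j(x)=\int\operatorname{sgn}(u-x)\phi_j(du)$. The block identity now gives
$$\mathbb E\prod v(u)=\operatorname{Pf}\big[\operatorname{sgn}(x_j-x_i)-2J_t(x_i,x_j)\big],\qquad J_t(x,y)=-\frac12\sum_{j,l}s_j(x)(\Omega^{-1})_{jl}\,s_l(y). \tag{3.4}$$
Since $\Omega$ does not depend on $t$, we have $J_t=P_t^{\otimes2}J_0$.

The left side of (3.4) is the mean of $(-1)^n$, where $n$ counts the eigenvalues in $\bigcup_i(x_{2i-1},x_{2i})$. In particular, for $x<y$, $J_t(x,y)$ is the probability that $(x,y)$ contains an odd number of eigenvalues.

The correlation functions are continuous, by the joint density. So the $k$-point function is obtained by applying $\prod_i(-\frac12\partial_{x_{2i}})$ to (3.4) and letting $x_{2i}\downarrow x_{2i-1}$. The result is (1.2) with $J=J_t$. Since $P_t^{\otimes2}J[f,g]=J[P_tf,P_tg]$, it remains to prove $J_0=J[f_0,g_0]$.

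*Step 2: identification of $J_0$.* For $l\le N-2$, write $\varphi_l'=\sum_{j<N}d_j\varphi_j$. Then $(\Omega d)_i=-2\delta_{il}$, so $(\Omega^{-1})_{jl}=-d_j/2$. At $t=0$ we also have $\sum d_js_j=-2\varphi_l$, and $s_j'=-2\varphi_j$ for $j<N$. Hence
$$\partial_yJ_0(x,y)=\sum_{l\le N-2}\varphi_l(x)\varphi_l(y)+(\text{a function of }x)\cdot\varphi(y).$$
Let
$$\mathcal K(x,y)=\sum_{l\le N-2}\varphi_l(x)\varphi_l(y)+\tfrac12\varphi(x)\varphi(y).$$
The ladder relations give $(\partial_x+\partial_y)\mathcal K=-\frac12(x+y)\varphi(x)\varphi(y)$. So $\mathcal K$ is the integral term in (1.3) for the pair $(f_0,g_0)$.

It follows that $\Delta=J_0-J[f_0,g_0]$ satisfies $\partial_y\Delta=e(x)\varphi(y)$ for some smooth $e$. As $\Delta$ is antisymmetric, $\partial_x\partial_y\Delta$ vanishes on the diagonal. Thus $e$ is constant and $\Delta=e\int_x^y\varphi$.

If $N$ is odd, both $J_0$ and $J[f_0,g_0]$ tend to $1$ as $y\to\infty$ and then $x\to-\infty$. Since $\int\varphi\ne0$, we get $e=0$.

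If $N$ is even, then $1-G(x)=\int_0^xg_0$, so $\rho_1[f_0,g_0]$ is an even function. So is the GOE density. Their difference $e\varphi$ is odd, so again $e=0$. ∎

Applying $P_t^{\otimes2}$ to $\mathcal K$, we also obtain
$$\int_u^\infty f_tg_t=\sum_{l\le N-2}(P_t\varphi_l(u))^2+\tfrac12(P_t\varphi(u))^2. \tag{3.5}$$

## 4. Proof of Theorem 3

Note that $\gamma/\sqrt\mu=2h$ and $\gamma\le1/\lambda\le1$. Put $\tilde f_t(\xi)=\gamma f_t(\sqrt\mu+\gamma\xi)$, and define $\tilde g_t$ likewise. Formulas (1.1) and (1.2) are covariant under this change of variables, so $\rho_k^N=\rho_k[\tilde f_t,\tilde g_t]$.

We use the norm
$$\|\phi\|=\sup_{\xi\in\mathbb R}e^{\xi/\lambda}\big(\lambda|\phi(\xi)|+\lambda^2|\phi'(\xi)|\big).$$
If $\phi(\xi)=\frac1{2\pi i}\int_{\operatorname{Re}w=1/\lambda}\hat\phi(w)e^{aw^2/2-w\xi}\,dw$, then
$$\|\phi\|\le C\lambda\int_{\mathbb R}(1+\lambda|s|)\,|\hat\phi(\lambda^{-1}+is)|\,e^{-as^2/2}\,ds. \tag{4.1}$$
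The function $A_a$ corresponds to $\hat\phi=e^{w^3/3}$. Since $\lambda^{-1}+a/2\ge\lambda^2/2$, we have $|e^{w^3/3}|e^{-as^2/2}\le Ce^{-\lambda^2s^2/2}$ on the contour. Therefore
$$\|\partial^lA_a\|\le C_l\lambda^{-l}. \tag{4.2}$$

**Proposition 6.** For every $m$, uniformly in $t\in[0,1]$,
$$\Big\|\tilde f_t-\sum_{j<m}h^jq_j(-\partial)A_a\Big\|+\Big\|\tilde g_t-\sum_{j<m}h^jr_j(-\partial)A_a\Big\|\le Ch^m.$$

*Proof.* Let $F(w)=\int_{\mathbb R}e^{w\xi}\tilde f_0(\xi)\,d\xi$. We have $\tilde f_t=P_a\tilde f_0$, $\tilde g_t=P_a\tilde g_0$ and $\tilde g_0=\sqrt\mu\,c_N^{-2}(1+2h\xi)\tilde f_0$. So in (4.1) the functions $\tilde f_t$ and $\tilde g_t$ correspond to
$$F\qquad\text{and}\qquad\sqrt\mu\,c_N^{-2}\,(F+2hF'). \tag{4.3}$$

*Step 1: crude bounds.* We have $\tilde f_0''=(\xi+h\xi^2)\tilde f_0$. The bounds $|\varphi|\le1$, $|\varphi'|\le\sqrt{2N}$ and $c_N\le C\mu^{1/4}$ give $|\tilde f_0|+|\tilde f_0'|\le Ch^{-1}$.

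On $\xi\ge16$, the maximum principle gives $|\tilde f_0|\le Ch^{-1}e^{-4\xi}$. Integrating the equation from $+\infty$ bounds $\tilde f_0'$ there. Differentiating it then yields
$$|\tilde f_0^{(l)}(\xi)|\le C_lh^{-1}(1+|\xi|)^le^{-3\max(\xi,0)}.$$
By direct integration and by integration by parts, respectively,
$$|F|+|F'|\le Ch^{-2}\quad(\gamma/4\le\operatorname{Re}w\le2),\qquad |F|+|F'|\le C_lh^{-1}|w|^{-l}\quad(\operatorname{Re}w=1). \tag{4.4}$$

*Step 2: a normalised solution.* Define the entire function
$$E(w)=e^{-w^2/(2\gamma^2)}\int_0^\infty e^{w(u-\sqrt\mu)/\gamma}f_1(u)\,du.$$
The same expression with the integral over $\mathbb R$ equals $F(w)$. By the description of $f_1$ in Section 3,
$$E(0)=1,\qquad c_N^2=\sqrt\mu\,(1+2hE'(0)). \tag{4.5}$$
The integral $I(s)=\int_0^\infty u^{N-1}e^{su-u^2/4}du$ satisfies $I''=2sI'+2NI$. In terms of $E$, this is
$$hE''+E'=w^2E.$$

Let $Y=h^{-1/10}$. For $1\le\sigma\le2$, put
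$$\mathcal U_\sigma=\{|\operatorname{Re}w|,|\operatorname{Im}w|\le\sigma\gamma\}\cup\{\gamma/(2\sigma)\le\operatorname{Re}w\le\sigma,\ |\operatorname{Im}w|\le\sigma Y\}.$$
On the square of $\mathcal U_2$ we have $|E|\le C$, by Gaussian concentration of the chi distribution. On its rectangle,
$$|F-E|\le\exp\Big(\frac{(\operatorname{Im}w)^2}{2\gamma^2}-\frac{\operatorname{Re}w}{2h}\Big)\le\exp\big(2h^{-7/10}-\tfrac18h^{-3/4}\big), \tag{4.6}$$
which is smaller than any power of $h$. With (4.4), this gives $|E|\le Ch^{-2}$ on $\mathcal U_2$.

*Step 3: expansion of $E$.* Let $E_n=e^{w^3/3}\sum_{j<n}h^jq_j$ and $R=E-E_n$. Since $\deg q_j\le5j$, the function $E_n$ is bounded on $\mathcal U_2$. The recursion for $q_j$ gives
$$R'-w^2R=-hR''+h^ne^{w^3/3}q_n',\qquad R(0)=0.$$
Hence
$$R(w)=h^ne^{w^3/3}q_n(w)-h\int_0^we^{(w^3-z^3)/3}R''(z)\,dz.$$
For $w\in\mathcal U_\sigma$, integrate first along the real axis and then vertically. This path lies in $\mathcal U_\sigma$, has length $O(Y)$, and satisfies $|e^{(w^3-z^3)/3}|\le C$.

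For fixed $\sigma<\sigma'$, Cauchy's estimate on discs of radius $c\gamma$ now gives
$$\sup_{\mathcal U_\sigma}|R|\le C(hY^5)^n+CYh\gamma^{-2}\sup_{\mathcal U_{\sigma'}}|R|=Ch^{n/2}+Ch^{2/5}\sup_{\mathcal U_{\sigma'}}|R|.$$
Iterate this finitely many times between $\sigma=2$ and $\sigma=3/2$. We get $R=O(h^{n/2})$ on $\mathcal U_{3/2}$, and hence $R'=O(h^{n/2-1/4})$ on $\mathcal U_1$.

In particular, $E'(0)$ has the asymptotic series $q'(0)$. By (4.5), the prefactor in (4.3) has the series $(1+2hq'(0))^{-1}$.

*Step 4: inversion.* On the part $|s|\le Y$ of the contour in (4.1), Step 3 and (4.6) show that $F-E_n$ and its derivative are $O(h^{n/2-1/4})$. This part contributes $O(\lambda^2Y^2h^{n/2-1/4})=O(h^{n/2-1})$.

The part $|s|>Y$ contributes less than any power of $h$. For polynomial multiples of $e^{w^3/3}$, this follows from the Gaussian bound preceding (4.2). For $F$ and $F'$, use the second bound in (4.4) if $a\le1$, and the first bound with the factor $e^{-as^2/2}$ if $a>1$.

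By (4.3) and the definition of $r$, both expansions hold with $n$ terms and error $O(h^{n/2-1})$. Take $n=2m+2$, and bound the terms with $j\ge m$ by (4.2). ∎

**Part 1.** Rescale $\xi=\lambda x$. Suppose that $|f|,|f'|,|g|\le Ce^{-x}$ for possibly complex $f,g$. For $x,y\ge-L$, (1.1) gives
$$|J|\le C,\qquad|\partial_yJ|\le Ce^{-y},\qquad|\partial_xJ|\le Ce^{-x},\qquad|\partial_x\partial_yJ|\le Ce^{-x-y}.$$
Extract the factor $e^{-x_i}$ from row and column $2i$ in (1.2). Hadamard's inequality then gives
$$|\rho_k[f,g]|\le C^kk^{k/2}\prod_ie^{-x_i}. \tag{4.7}$$

By Proposition 6, $\tilde f_t=\sum_{j<m}h^jq_j(-\partial)A_a+h^mf^*$ with $\|f^*\|\le C$, and similarly for $\tilde g_t$. Replace the explicit powers of $h$ by powers of a complex variable $z$. The Pfaffian becomes a polynomial in $z$ that satisfies (4.7) for $|z|\le1$. Its first $m$ coefficients are the rescaled $\rho_{k,j}$.

Cauchy's estimate bounds every coefficient by the right side of (4.7). Setting $z=h$ proves part 1.

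**Part 2.** On $I=[-L\lambda,\infty)$, the Janossy densities of the edge process are $\sum_{l\ge0}\frac{(-1)^l}{l!}\int_{I^l}\rho^N_{k+l}$. Define $\mathbb Q_j$ by the same linear formula applied to the $\rho_{k,j}$, with $\rho_{0,j}=\delta_{j0}$.

A sequence of symmetric functions $(\rho_k)$ defines in this way a signed measure of norm at most
$$\sum_k\frac{2^k}{k!}\|\rho_k\|_{L^1(I^k)}.$$
Since $\sum_kC^kk^{k/2}/k!<\infty$, the bounds follow from part 1 and its proof. For fixed $a$, $\mathbb Q_0$ is a limit of probability measures in total variation, so it is a probability measure.

**Part 3.** Both $q_1$ and $r_1$ are divisible by $w^2$. By (4.2) and Proposition 6 with $m=2$,
$$\|\tilde f_t-A_a\|+\|\tilde g_t-A_a\|\le C(h\lambda^{-2}+h^2)\le C\varepsilon,$$
because $h^2\le h^{1/2}\varepsilon$. Repeating the arguments above with $z=\varepsilon$ gives the upper bounds. Note that $\varepsilon=\min\big((4\mu)^{-2/3},(4\mu t)^{-1}\big)$.

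For the lower bound, part 1 gives $\lambda(\rho_1^N-\rho_{1,0})=\varepsilon\lambda^3\rho_{1,1}+O(h^2)$. So it suffices to bound $\sup_{\xi\ge0}\lambda^3|\rho_{1,1}|$ below, uniformly in $a$.

As $a\to\infty$, the contour integral gives $\lambda^{l+1}A_a^{(l)}(\lambda x)\to p_1^{(l)}(x)$. By (1.4), $\lambda^3\rho_{1,1}(0)\to1/(4\sqrt{2\pi})$. For fixed $a$, (1.4) and the Airy asymptotics give $\rho_{1,1}\sim-\xi^{5/2}A_a/10$ as $\xi\to\infty$, so $\rho_{1,1}$ does not vanish identically on $[0,\infty)$. Continuity in $a$ and compactness finish the proof. ∎

## 5. Proof of Theorem 2

Let $\hbar=1/\mu$ and $D=\hbar\partial_y$, so that $t=\hbar b$ and $0\le b\le\mu$. With $u=\sqrt\mu\,y$, define
$$\psi=\psi_b=\mu^{1/4}\sqrt{\pi/2}\;P_t\varphi(u),\qquad\chi=(y+tD)\psi,$$
$$\eta=c_N\mu^{1/4}\sqrt{\pi/2}\,\Big(1-\int_u^\infty g_t\Big),\qquad Z=2\int_y^\infty\psi\chi.$$
Proposition 5 gives
$$\pi\varrho=\mu Z+\psi\eta,\qquad D\eta=\chi. \tag{5.1}$$
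Each of $\psi,\chi,\eta$ solves the heat equation $\partial_b=\frac12D^2$. The Hermite equation becomes $D^2\psi=(y+tD)\chi-\psi$.

### Step 1: an evolution equation and the values at $t=1$

We claim that
$$(1+2b\partial_b)Z=Q:=(D\psi)^2-\psi D^2\psi-tD(\psi\chi). \tag{5.2}$$
The Hermite equation and the definition of $\chi$ give
$$D\psi\,D^2\psi-\psi D^3\psi=-2\hbar\psi\chi+t\big(2D\psi\,D\chi-\psi D^2\chi-\chi D^2\psi\big).$$
So both sides of (5.2) have $y$-derivative $-2\psi\chi-2b(\psi D^2\chi+\chi D^2\psi)$. Both vanish at $+\infty$, which proves the claim.

By (3.2), the numbers $2\sqrt\pi\,(P_1\varphi_l(u))^2$, $l\ge0$, are the Poisson probabilities with mean $u^2/2$. For $|y|\le1-\delta$, the Poisson tail $l\ge N-1$ is $O(e^{-c\mu})$. By (3.3), we also have $1-\int_u^\infty g_1=\int_0^ug_1$. Together with (3.5), these facts give
$$\sqrt b\,Z=\tfrac12\sqrt\pi+O(e^{-c\mu}),\qquad\eta=O(e^{-c\mu})\qquad\text{at }b=\mu. \tag{5.3}$$

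### Step 2: expansion of $\psi$, $\chi$ and $\eta$

Let $\mathcal R=\mathbb C[b,y,\kappa^{-1}]$; this ring contains $\kappa$. We say that a function is of *type I* or *type II* if, for every $m$, it has the respective form
$$\operatorname{Re}\Big[\kappa^{-1/2}e^{i\theta-b\kappa^2/2}\sum_{j<m}\hbar^jw_j\Big]+O(\hbar^me^{-cb}),$$
$$e^{-b\kappa^2}\sum_{j<m}\hbar^j\operatorname{Re}\big(w_j+\tilde w_je^{2i\theta}\big)+O(\hbar^me^{-cb}).$$
Here the coefficients lie in $\mathcal R$, and the errors are uniform for $0\le b\le\mu$ and $|y|\le1-\delta$. A product of two type I functions is of type II.

We use the classical expansion of the Hermite function in the oscillatory region [DLMF, §12.10(iv)], normalised by Stirling's series. It states that
$$\psi_0\sim\operatorname{Re}W_0,\qquad W_0=\kappa^{-1/2}e^{i\theta}\Big(1+\sum_{j\ge1}\hbar^j\omega_j\Big),\qquad\omega_j\in\mathbb C[y,\kappa^{-1}].$$
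It is uniform on compact subsets of $(-1,1)$ and may be differentiated termwise. Its first coefficients give
$$|W_0|^2=\kappa^{-1}\Big(1-\hbar^2\,\frac{2+3y^2}{8\kappa^6}+O(\hbar^3)\Big). \tag{5.4}$$

By (3.1),
$$\psi_b(y)=(1-t^2)^{-1/4}\exp\big(\tfrac\mu2(tz^2-\operatorname{artanh}t)\big)\,\psi_0(z),\qquad z=y/\sqrt{1-t^2}. \tag{5.5}$$
Suppose first that $t\le t_1$, with $t_1$ small, and that $|y|\le1-\delta/2$. Insert the expansion of $\psi_0$ in (5.5). The total exponent is
$$i\theta(y)-\tfrac12b\kappa^2+\hbar b^2\Psi(\hbar b,y),$$
where $\Psi(t,y)$ is analytic and its Taylor coefficients in $t$ lie in $\mathbb C[y,\kappa^{-1}]$.

Choose $t_1$ so that $t_1|\Psi|\le\kappa^2/4$. Apply Taylor's theorem in $\hbar$, at fixed $b$, to everything except the factor $e^{i\theta(y)}$. This gives a type I expansion with remainder $O(\hbar^m(1+b)^{2m}e^{-b\kappa^2/4})$. The same argument applies to every $D^l\psi$.

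For $t_1\le t\le1$, $D^l\psi_b$ is the convolution of $D^l\psi_{\mu t_1}$ with a Gaussian of variance at most $\hbar$. The function $D^l\psi_{\mu t_1}$ is $O(e^{-c\mu})$ on $|y|\le1-\delta/2$. It is $O(\mu^{1/4})$ everywhere, by the ladder relations. So $D^l\psi_b=O(e^{-c\mu})$ on $|y|\le1-\delta$, and the same bound holds for each term of the expansion.

Thus all $D^l\psi$ and $D^l\chi$ are of type I. Finally, $\partial_b\eta=\frac12D\chi$, so by (5.3)
$$\eta=-\frac12\int_b^\mu D\chi\,db'+O(e^{-c\mu}).$$
Integration over $(b,\infty)$ preserves $e^{-b\kappa^2/2}\mathcal R$, and the part beyond $\mu$ is exponentially small. So $\eta$ is of type I.

### Step 3: expansion of $Z$

By Step 2, $Q$ is of type II. Eliminating the highest power of $b$ repeatedly, we can write each $w\in\mathcal R$ as
$$w=w^\circ+(1+2b\partial_b-2b\kappa^2)\,w^*,$$
with $w^\circ,w^*\in\mathcal R$ and $w^\circ$ independent of $b$. Therefore
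$$Q=\Gamma e^{-b\kappa^2}+(1+2b\partial_b)\tilde Z+e,\qquad e=O(\hbar^me^{-cb}).$$
Here $\tilde Z$ is a finite type II sum, and $\Gamma=\Gamma(N,y)$ is bounded and independent of $b$.

Since $(1+2b\partial_b)Z=2\sqrt b\,\partial_b(\sqrt b\,Z)$, integrating (5.2) gives
$$\sqrt b\,(Z-\tilde Z)=\frac{\Gamma\sqrt\pi}{2\kappa}\operatorname{erf}(\kappa\sqrt b)+\int_0^b\frac{e(b')}{2\sqrt{b'}}\,db'.$$
At $b=\mu$, comparison with (5.3) gives $\Gamma=\kappa+O(\hbar^m)$. We may therefore absorb the difference into $e$ and take $\Gamma=\kappa$. The same comparison then shows that the integral over $[0,\mu]$ is $O(e^{-c\mu})$.

For $b\le1$, the integral over $[0,b]$ is $O(\hbar^m\sqrt b)$. For $b\ge1$, it equals $-\int_b^\mu+O(e^{-c\mu})$, which is $O(\hbar^me^{-cb})$. Hence
$$Z-\frac{\sqrt\pi}{2\sqrt b}\operatorname{erf}(\kappa\sqrt b)\quad\text{is of type II.}$$
By (5.1), this proves the expansion in Theorem 2, except that the sum might start at $j=-1$.

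### Step 4: the coefficients

Put $\eta_*=\eta-t\psi$ and $Z_*=Z+t\hbar\psi^2$. Then
$$\pi\varrho=\mu Z_*+\psi\eta_*,\qquad D\eta_*=y\psi,\qquad\partial_yZ_*=-2y\psi^2. \tag{5.6}$$

Fix $b$. The remainders in the expansions of $\eta_*$ and $Z_*$ are $O(\hbar^m)$ and have bounded $D^2$. By Landau's inequality their $D$-derivatives are $O(\hbar^{m/2})$, so the expansions may be differentiated termwise. By the Riemann–Lebesgue lemma, their oscillating and non-oscillating coefficients are separately unique. We may therefore solve (5.6) as formal series.

Write $\psi\sim\operatorname{Re}W$ and $DW=\Lambda W$. By (5.4) and (5.5),
$$\Lambda=i\kappa+\hbar\Big(by+\frac y{2\kappa^2}\Big)+O(\hbar^2),\qquad |W|^2=\frac{e^{-b\kappa^2}}\kappa\big(1+\hbar^2\mathcal M+O(\hbar^3)\big),$$
where
$$\mathcal M=b^3\Big(\frac23-\kappa^2\Big)+\frac{b^2}{2\kappa^2}-\frac{5-3\kappa^2}{8\kappa^6}.$$

The non-oscillating part of $Z_*$ is the error function term plus $e^{-b\kappa^2}\sum\hbar^jz_j$, with $z_j\in\mathcal R$. By (5.6), its derivative with respect to $\kappa$ on $0<y<1$ is $\kappa|W|^2$. The operator $\partial_\kappa-2b\kappa$ is injective on polynomials in $b$. Thus $z_0=z_1=0$, and $z_2$ is the unique solution in $\mathcal R$ of $(\partial_\kappa-2b\kappa)z_2=\mathcal M$. Substitution confirms that
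$$z_2=\frac{1-\kappa^2}{8\kappa^5}+b\Big(\frac1{4\kappa}-\frac1{12\kappa^3}\Big)+b^2\Big(\frac\kappa2-\frac1{3\kappa}\Big).$$

Next write $\eta_*\sim\operatorname{Re}(VW)$, and write the oscillating part of $\mu Z_*$ as $-\frac12\operatorname{Re}(\tilde VW^2)$. Then (5.6) becomes
$$\Lambda V+\hbar\,\partial_yV=y,\qquad\Lambda\tilde V+\tfrac\hbar2\,\partial_y\tilde V=y.$$
Solving order by order,
$$V=\frac y{i\kappa}+\hbar\Big(\frac{by^2}{\kappa^2}+\frac{2+y^2}{2\kappa^4}\Big)+O(\hbar^2),\qquad V-\tilde V=\frac\hbar{2\kappa^4}+O(\hbar^2).$$

Apart from the error function term, $\pi\varrho$ is therefore
$$\hbar e^{-b\kappa^2}z_2+\tfrac12|W|^2\operatorname{Re}V+\tfrac12\operatorname{Re}\big((V-\tilde V)W^2\big)+O(\hbar^2).$$
The terms $j=-1$ and $j=0$ vanish, and
$$\mathcal A_1=z_2+\frac{by^2}{2\kappa^3}+\frac{2+y^2}{4\kappa^5},\qquad\mathcal B_1=\frac1{4\kappa^5}.$$
These are the stated coefficients. ∎
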